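\documentclass{amsart}
\usepackage{amssymb}

\newcommand\bbZ{\mathbb Z}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cV{\mathcal V}
\newcommand\fB{\mathfrak B}
\newcommand\ld{\operatorname{ld}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Sq{\operatorname{Sq}}
\newcommand\pf{\operatorname{pf}}
\newcommand\UU{\operatorname{U}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\disc{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[K-theory and Branching]
{Equivariant K-theory and Branching:\\ The third differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

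\begin{abstract}
Segal's spectral sequence leads from Bredon cohomology, with coefficients in
the representations of the isotropy groups, to twisted equivariant K-theory.
Its first non-trivial differential, $d_3,$ has previously been identified for
actions with constant isotropy. A closed cochain formula is given here with no
restriction on the isotropy, in every degree and for every twist. It applies
to finite groups, to compact Lie groups and more generally to proper actions.
The differential is the Bockstein of a sum of two terms. One is linear, formed
from the determinants of the matrices which compare different ways of
restricting an irreducible representation in stages. The other is an explicit
quadratic polynomial with coefficients formed from branching multiplicities.
We also show that, in the untwisted theory for a finite group of exponent $e,$
the least integer which always annihilates $d_3$ is $\lcm(2,e).$
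\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper the differential
\begin{equation}
d_3:H^p_G(X;R)\longrightarrow H^{p+3}_G(X;R)
\label{I.1}\end{equation}
in Segal's form \cite{Se1,Se2} of the Atiyah-Hirzebruch spectral sequence for
complex equivariant K-theory is computed explicitly. Here $G$ is a Lie group,
possibly discrete, acting properly on $X,$ the K-theory may be twisted, and
the coefficient system $R$ consists of the corresponding representation groups
of the stabilizers.

For the trivial group, and so for a free action, the answer is classical.
Without a twist $d_3$ is the integral Steenrod square \cite{AH}. For a twist
with Dixmier-Douady class $\alpha$ it is
\begin{equation}
d_3z=\Sq^3_{\bbZ}z-\alpha\cup z,
\label{I.2}\end{equation}
see Rosenberg \cite{Ro} and Atiyah and Segal \cite[Proposition 4.6]{AS2}.

The next case is that of a constant isotropy group. An equivariant bundle is
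then determined by the multiplicity bundles of the irreducible representations
of this group. They live on finite covers of the quotient and are twisted by
Mackey's obstruction. The spectral sequence splits accordingly and
\eqref{I.2} applies to each summand. This is how $d_3$ was obtained for finite
groups by G\'omez and Uribe \cite{GU}, and in the presence of a twist by
G\'omez and Ram\'\i rez \cite{GR}.

With several isotropy types there is no such splitting, and the problem of
identifying $d_3$ has remained open. B\'arcenas, Espinoza, Uribe and
Vel\'asquez \cite{BEUV} construct the twisted spectral sequence for proper
actions of discrete groups and show that $d_3$ is a natural operation, without
determining it. Degrijse and Leary \cite{DL} show that the sequence need not
collapse, even for a classifying space for proper actions. The survey
\cite[Remark 3.6]{Ba} records that it has not been possible even to list the
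candidate operations on Bredon cohomology. The lack of a systematic way past
the second page is also felt in band theory, where this spectral sequence and
its Real versions are used to classify crystalline phases \cite{SSG,SO}. The
difficulty is that, although each coefficient group has a basis of
irreducibles, restriction does not map one basis into another. So neither the
Steenrod square nor the Mackey class can be carried directly from one stratum
to the next.

The multiplicity spaces on different strata are linked by branching maps, as
in the description of equivariant bundles by Dimakis and Melrose \cite{DM}. We
show that $d_3$ depends only on the dimensions and determinants which occur in
branching. Let $\sigma$ be a face of codimension two of a simplex $\omega$ in
the quotient, obtained by omitting the vertices in positions $i<j.$ An
irreducible representation $\lambda$ attached to $\sigma$ can be decomposed
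over $\omega$ by way of either of the two intermediate faces. The two
decompositions differ by a unitary `recoupling' transformation
$r_{\lambda,\omega}.$ If $z=\sum z_\lambda\lambda$ is a Bredon $p$-cocycle
then, by Theorem~\ref{Main},
\begin{equation}
d_3[z]=\pm\beta\bigl[\Lambda z+\tfrac12Q(z)\bigr],\qquad
(\Lambda z)(\omega)=\sum_\lambda(-1)^{i+j}z_\lambda
\frac{\log\det r_{\lambda,\omega}}{2\pi\sqrt{-1}}.
\label{I.3}\end{equation}
The determinant is taken on each multiplicity space, $\beta$ is the Bockstein
for the exponential map, and $Q$ is the integer-valued quadratic polynomial
\eqref{B.4}, which involves only branching multiplicities. The sign depends
only on $p.$ The twist and the Mackey classes do not appear separately, since
they are contained in the $r_{\lambda,\omega}.$ For a finite group and no
twist these are constant matrices, and \eqref{I.3} is a finite computation in
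linear algebra. When the quotient has dimension at most four it determines the
last page of the spectral sequence. Real and graded twists are not treated
here.

The proof has three steps. In \S\ref{Det} a determinant of the type introduced
by de la Harpe and Skandalis \cite{HS} is used to write $d_3$ as the Bockstein
of the second differential for a diagram of discrete groupoids. In
\S\ref{Hol} this second differential is expressed as a holonomy, corrected by
a universal sign. For diagrams of finite sets that expression is a variant of
the formula of Lipshitz and Sarkar \cite{LS} for $\Sq^2,$ with the sign taking
the place of their frame assignment; the proof given here is independent of
theirs. In \S\ref{Bra} the holonomy is evaluated in terms of branching. The
polynomial which results is of the kind familiar from the work of Baues and
Dreckmann \cite{BD}. Finally \S\ref{Ord} contains an example and the
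determination of the order of $d_3$ for finite groups.

\section{Covers and Multiplicities}\label{Cov}

Let $G$ be a Lie group acting properly, with compact quotient, on a second
countable locally compact Hausdorff space $X.$ A twist is a $G$-equivariant
bundle $\cA$ of elementary $C^*$-algebras over $X.$ The twisted equivariant
K-theory of a closed invariant subset $Z$ is the K-theory of
\[
B(Z)=C_0(Z;\cA)\rtimes G.
\]
By a \emph{bundle} over $Z$ we mean a twisted equivariant Hermitian vector
bundle, that is, a projection in a matrix algebra over $B(Z).$ Isomorphisms of
bundles are always unitary.

The twist defines a central extension of each isotropy group $G_x$ by
$\UU(1).$ A \emph{representation} of $G_x$ will mean a finite-dimensional
unitary representation of this extension in which the circle has weight one.
The fibre $V_x$ of a bundle is a representation in this sense, so for each
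irreducible $\lambda$ there is a multiplicity space
\begin{equation}
V_{x,\lambda}=\hom_{G_x}(\lambda,V_x).
\label{C.1}\end{equation}
For the trivial twist all these terms have their usual meaning.

\begin{definition}\label{Good}
A finite ordered cover of $X$ by closed invariant sets is \emph{good} if each
non-empty intersection $X_\sigma$ is of the form $G\times_{H_\sigma}S_\sigma,$
where $H_\sigma$ is compact, $S_\sigma$ is a compact $H_\sigma$-space which
contracts equivariantly to a fixed point $x_\sigma,$ and the twist on
$S_\sigma$ is Morita equivalent to the pull-back of the twist at $x_\sigma.$
\end{definition}

The last condition is a consequence of the others, by homotopy invariance of
twists \cite{AS1}. Good covers exist for smooth actions on manifolds and for
simplicial actions of discrete groups. One takes an equivariant triangulation
\cite{Il} and the preimages of the closed cells dual to the vertices of the
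quotient. The nerve of this cover is the triangulated quotient.

Fix a good cover, with nerve $N.$ Bundles over $X_\sigma$ are the same as
vector bundles over $S_\sigma$ which are equivariant, of weight one, for the
extension of $H_\sigma.$ The following facts are therefore standard
consequences of homotopy invariance \cite{Se2}.
\begin{enumerate}
\item[(i)] A bundle over $X_\sigma$ is determined up to isomorphism by its
fibre at $x_\sigma,$ and every representation of $H_\sigma$ occurs.
\item[(ii)] Evaluation at $x_\sigma$ is a homotopy equivalence from the
automorphism group $\UU(V)$ to $\prod_\lambda\UU(V_{x_\sigma,\lambda}).$
\item[(iii)] $K_0(B(X_\sigma))$ is the free Abelian group $R_\sigma$ on the
irreducible representations of $H_\sigma,$ and $K_1(B(X_\sigma))=0.$
\end{enumerate}

If $\sigma$ is a face of $\tau$ then $X_\tau\subset X_\sigma,$ so there is a
restriction map $R_\sigma\longrightarrow R_\tau.$ We omit restriction maps
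from the notation. For any such coefficient system on $N$ the cochain complex
is
\begin{equation}
C^p(R)=\bigoplus_{\dim\sigma=p}R_\sigma,\qquad
(\delta z)(\tau)=\sum_s(-1)^sz(\partial_s\tau),
\label{C.2}\end{equation}
where $\partial_s$ omits the vertex in position $s\ge0.$ We write
$[\tau:\partial_s\tau]=(-1)^s.$ The cohomology of \eqref{C.2} is the Bredon
cohomology $H^p_G(X;R)$ of \eqref{I.1}, compare \cite{BEUV}.

By the Mayer-Vietoris property, the K-theory spectrum of $B(X)$ is the
homotopy limit over $N$ of the spectra $K(B(X_\sigma)).$ Filtering $N$ by
skeleta gives Segal's spectral sequence. It is equivalently the spectral
sequence of the filtered $G$-space obtained by gluing the products
$X_\sigma\times\Delta^{\dim\sigma}.$ The odd rows vanish and the even rows of
$E_2=E_3$ are $H^*_G(X;R).$ By Bott periodicity it suffices to compute $d_3$
from the row given by $\pi_0$ to the row given by $\pi_2.$

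\section{Determinants}\label{Det}

A self-adjoint endomorphism $h$ of a bundle $V$ over $X_\sigma$ defines a
bounded real function on the set of pairs $(x,\lambda),$ with $x\in X_\sigma$
and $\lambda$ an irreducible representation of $G_x,$
\[
(\Tr h)(x,\lambda)=\text{trace of }h\text{ on }V_{x,\lambda}.
\]
As $V$ and $h$ vary these functions form a real vector space $L_\sigma,$ to
which we give the supremum norm. Sending $[V]$ to $\Tr1_V$ embeds $R_\sigma$
in $L_\sigma$ as a discrete subgroup.

\begin{lemma}\label{Integer}
The integer-valued functions in $L_\sigma$ are precisely the elements of
$R_\sigma.$
\end{lemma}

\begin{proof}
Suppose $f=\Tr h$ is integer-valued. Let $x\in S_\sigma$ and let $x_t$ be its
path to $x_\sigma$ under the contraction. This path is fixed by $G_x.$ For an
irreducible representation $\lambda$ of $G_x,$ the trace of $h$ on
$\hom_{G_x}(\lambda,V_{x_t})$ is continuous in $t.$ It is also an integral
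combination of values of $f$ at $x_t,$ so it is constant. Hence
\[
f(x,\lambda)=\sum_\mu f(x_\sigma,\mu)\dim\hom_{G_x}(\lambda,\mu),
\]
the sum being over the irreducible representations of $H_\sigma.$ Thus $f$ is
the image of the finite sum $\sum_\mu f(x_\sigma,\mu)\mu\in R_\sigma.$
\end{proof}

Set $A_\sigma=L_\sigma/R_\sigma.$ This gives a short exact sequence of
coefficient systems, with its Bockstein homomorphism,
\begin{equation}
0\longrightarrow R\longrightarrow L\longrightarrow A\longrightarrow0,\qquad
\beta:H^n(N;A)\longrightarrow H^{n+1}(N;R).
\label{D.1}\end{equation}
By Lemma~\ref{Integer}, $f\mapsto\exp(2\pi\sqrt{-1}f)$ identifies $A_\sigma$
with a group of circle-valued functions. By (ii) the group $\UU(V)$ is
connected, so each $u\in\UU(V)$ is a product of exponentials. The function
$(x,\lambda)\mapsto\det(u|V_{x,\lambda})$ therefore corresponds to an element
\begin{equation}
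\ld u\in A_\sigma.
\label{D.2}\end{equation}
This logarithmic determinant is a continuous homomorphism on $\UU(V).$ It is
additive under direct sums, invariant under conjugation by isomorphisms and
compatible with restriction. Note that $\ld(-1_V)=\frac12[V].$

Let $\cV_\sigma$ be the topological groupoid of bundles over $X_\sigma,$ which
is symmetric monoidal under direct sum. Define $\cD_\sigma$ to have the same
objects, and to have as morphisms from $V$ to $V'$ the pairs $(u,a),$ with
$u:V\longrightarrow V'$ an isomorphism and $a\in A_\sigma,$ subject to
\[
(uv,a)\sim(u,a+\ld v),\qquad v\in\UU(V).
\]
Composition and direct sum are defined by adding the second components. Every
object of $\cD_\sigma$ has automorphism group $A_\sigma.$ Let
$\cD_\sigma^\disc$ be the same groupoid with the discrete topology.

Group completion \cite{Se3} turns $\cV,$ $\cD$ and $\cD^\disc$ into diagrams
of connective spectra over $N,$ denoted $k,$ $D$ and $D^\disc.$ There are maps
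of diagrams
\begin{equation}
K(B(X_\sigma))\longleftarrow k_\sigma\longrightarrow D_\sigma
\longleftarrow D_\sigma^\disc,
\label{D.3}\end{equation}
and all four spectra have $\pi_0=R_\sigma.$ By the group completion theorem
\cite{MS}, the identity components of the last three infinite loop spaces are
$\operatorname{colim}_VB\UU(V),$ $BA_\sigma$ and $BA_\sigma^\disc.$ In
particular $D^\disc$ has just the two homotopy groups $\pi_0=R$ and
$\pi_1=A.$ The spectral sequence of its homotopy limit has a single
differential
\[
d_2^\disc:H^p(N;R)\longrightarrow H^{p+2}(N;A).
\]

\begin{proposition}\label{Bock}
In Segal's spectral sequence $d_3=\pm\beta\circ d_2^\disc,$ with a sign
depending only on the degree.
\end{proposition}

\begin{proof}
By (ii), $\pi_1k_\sigma=0,$ and $\pi_2k_\sigma=\operatorname{colim}
\pi_1\UU(V)$ is identified with $R_\sigma$ by sending $[V]$ to the loop
$\exp(2\pi\sqrt{-1}t)1_V.$ This is the Bott map, so the first arrow in
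\eqref{D.3} is an isomorphism on $\pi_n$ for $0\le n\le2.$ Since $L_\sigma$ is
contractible and $R_\sigma$ is discrete, $A_\sigma$ is a $K(R_\sigma,1).$ The
map $\ld$ sends the same loop to $t[V],$ so the second arrow is also an
isomorphism in these degrees. Hence $d_3$ may be computed from the diagram
$D.$

The last arrow in \eqref{D.3} gives a map of fibre sequences of diagrams,
in which $H$ denotes the Eilenberg-Mac Lane spectrum,
\[
\begin{array}{ccccc}
\Sigma HA&\longrightarrow&D^\disc&\longrightarrow&HR\\
\downarrow&&\downarrow&&\|\\
\Sigma^2HR&\longrightarrow&D&\longrightarrow&HR.
\end{array}
\]
Up to sign, $d_2^\disc$ and $d_3$ are the connecting homomorphisms of the two
rows after passage to homotopy limits. The maps $L_\sigma\longrightarrow
A_\sigma$ and $L_\sigma^\disc\longrightarrow A_\sigma^\disc$ have the same
discrete kernel and $BL_\sigma$ is contractible. So the fibre of
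$BA_\sigma^\disc\longrightarrow BA_\sigma$ is $BL_\sigma^\disc,$ naturally in
$\sigma,$ and the exact sequence of homotopy groups is \eqref{D.1}. Thus the
left vertical arrow is the connecting map of \eqref{D.1}, and on cohomology it
induces $\pm\beta.$
\end{proof}

\section{Holonomy}\label{Hol}

In this section $\sigma\mapsto\cC_\sigma$ is any diagram of discrete symmetric
monoidal groupoids over a finite ordered simplicial complex $N.$ Let
$F_\sigma$ be the group completion of $\cC_\sigma,$ truncated so that its only
homotopy groups are $R_\sigma=\pi_0$ and $A_\sigma=\pi_1.$ We assume that each
$R_\sigma$ is free Abelian. An automorphism $u$ in $\cC_\sigma$ has a class
$[u]\in A_\sigma.$ The stable Hopf map gives a natural homomorphism
$\eta:R_\sigma/2\longrightarrow A_\sigma,$ and $\eta[V]$ is the class of the
symmetry of $V\oplus V.$

The letters $\sigma,$ $\tau$ and $\omega$ now denote simplices of dimensions
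$p,$ $p+1$ and $p+2.$ Suppose that objects $V_\sigma^+$ and $V_\sigma^-$ of
$\cC_\sigma$ are given for each $\sigma,$ together with isomorphisms in
$\cC_\tau,$ for each $\tau,$
\begin{equation}
\phi_\tau:W_\tau^+\longrightarrow W_\tau^-,\qquad
W_\tau^\pm=\bigoplus_{\sigma\subset\tau}V_\sigma^{\pm[\tau:\sigma]}.
\label{H.1}\end{equation}
Then $z(\sigma)=[V_\sigma^+]-[V_\sigma^-]$ is a cocycle.

Write $\sigma_{ij}$ for the face of $\omega$ obtained by omitting the vertices
in positions $i<j.$ It lies in exactly two facets, $\partial_i\omega$ and
$\partial_j\omega,$ and the products of incidence numbers along these two
routes are opposite. Each $V_{\sigma_{ij}}^\pm$ therefore occurs exactly once
in the domain, and exactly once in the range, of
\begin{equation}
\Phi_\omega=\bigoplus_{s=0}^{p+2}\phi_{\partial_s\omega}^{(-1)^s}.
\label{H.2}\end{equation}
So, after the summands are reordered, $\Phi_\omega$ is an automorphism of
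$E_\omega=\bigoplus_{i<j}(V_{\sigma_{ij}}^+\oplus V_{\sigma_{ij}}^-).$ We call
it the \emph{holonomy} around $\omega.$

\begin{proposition}\label{Holonomy}
The cochain
\begin{equation}
O(\omega)=[\Phi_\omega]+\eta\sum_{i<j}
\Bigl([V_{\sigma_{ij}}^-]+ij\,z(\sigma_{ij})\Bigr)\in A_\omega
\label{H.3}\end{equation}
is a cocycle. Up to a sign depending only on $p,$ it represents $d_2[z]$ in
the spectral sequence of the homotopy limit of $F.$
\end{proposition}

\begin{proof}
We first obtain a formula of this shape with unknown universal constants, and
then show that the constants in \eqref{H.3} give the same class.

\emph{Step 1.} The layer of dimension $n$ in the skeletal filtration of the
homotopy limit is the product of the $n$-fold desuspensions of the spectra
attached to the $n$-simplices. After shifting, the layers of dimensions $p,$
$p+1$ and $p+2$ are linked by maps
\[
\prod_\sigma F_\sigma\overset{\mathsf d}{\longrightarrow}\prod_\tau F_\tau
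\overset{\mathsf d'}{\longrightarrow}\prod_\omega F_\omega
\]
and a null-homotopy of $\mathsf d'\mathsf d.$ Take a point $x$ in the infinite
loop space of the first product and a path $c$ from $\mathsf dx$ to $0.$
Together they extend the cochain $[x]$ over the $(p+1)$-skeleton. The path
$\mathsf d'c,$ closed up by the null-homotopy, is a loop. Its class in
$C^{p+2}(A)$ is the obstruction cocycle, and it represents $\pm d_2[x].$

The $\omega$-component of this structure is obtained by mapping everything
into $F_\omega$ and then applying $\operatorname{Map}(\,\cdot\,,F_\omega)$ to
the stable attaching maps of the cells of the standard simplex $\Delta^{p+2}$
and to the null-homotopy of their composite. The $\tau$-component of
$\mathsf d$ arises in the same way from $\Delta^{p+1}.$ These attaching maps
are maps from a sphere to a wedge of spheres, with degrees the incidence
numbers. Choose, once for each $p,$ homotopies from them to the alternating
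sums. We may then take $\mathsf d$ and $\mathsf d'$ to be the alternating
sums, with a null-homotopy induced from one, in a wedge of sphere spectra,
which depends only on $p.$

The objects $V_{\sigma_{ij}}^\pm$ define a map to $F_\omega$ from a wedge $T$
of sphere spectra, one for each triple $(i,j,\pm).$ Call a path in
$\Omega^\infty F_\omega$ \emph{universal} if it is the image of a path in
$\Omega^\infty T$ which depends only on $p.$ The null-homotopy above is
universal. So are the isomorphisms which reorder or rebracket sums and
differences of the $V_{\sigma_{ij}}^\pm,$ and the cancellations
$Y-Y\longrightarrow0$ for such sums $Y.$ Since $\pi_1T$ is generated by the
Hopf maps of the summands, the class of a universal loop is
\begin{equation}
\eta\sum_{i<j}\bigl(a_{ij}[V_{\sigma_{ij}}^+]+b_{ij}[V_{\sigma_{ij}}^-]\bigr),
\label{H.4}\end{equation}
where the constants $a_{ij},b_{ij}\in\bbZ/2$ do not depend on the diagram or
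on the data \eqref{H.1}.

Now take $x_\sigma=V_\sigma^+-V_\sigma^-.$ Let $c_\tau$ consist of a fixed
rearrangement of $(\mathsf dx)_\tau$ as $W_\tau^+-W_\tau^-,$ followed by
$\phi_\tau-1$ and then by cancellation. Let $\tau=\partial_s\omega.$ For $s$
even, the summand $(-1)^sc_\tau$ of $\mathsf d'c$ is $\phi_\tau-1,$ composed
with universal paths at both ends. For $s$ odd it is, in the same sense,
$1-\phi_\tau$ on $W_\tau^--W_\tau^+.$ Cancellation is natural with respect to
the isomorphism $\phi_\tau,$ so this can be replaced by $\phi_\tau^{-1}-1.$
Summing over $s$ and using the naturality of reordering, the obstruction loop
is homotopic to
\[
c''\circ(\Phi_\omega-1)\circ c',
\]
where $c'$ is a universal path from $0$ to $E_\omega-E_\omega$ and $c''$ is a
universal path back. Its class is $[\Phi_\omega]+[c''c'].$ Thus $\pm d_2[z]$
is represented by a cocycle $O',$ with $O'(\omega)$ the sum of
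$[\Phi_\omega]$ and an expression \eqref{H.4}.

\emph{Step 2.} Consider the constant diagram of finite sets and bijections
over $N=\Delta^{p+3}.$ Here $R=\bbZ$ and $A=\bbZ/2,$ the map $\eta$ is
reduction, and $[\Phi]$ is the parity of a permutation. We claim that for this
diagram the cochain \eqref{H.3} is always a cocycle. Set
\[
P_n=\{(v^+,v^-)\in C^p(\Delta^n;\bbZ)^2;\ \delta(v^+-v^-)=0\}.
\]
Changing one of the bijections $\phi_\tau$ changes $O$ by a coboundary. So
$\delta O\in\bbZ/2$ depends only on the cardinalities of the $V_\sigma^\pm,$
which form an arbitrary non-negative element of $P_{p+3}.$ It is additive
under disjoint union, and the non-negative elements generate $P_{p+3},$ so it
extends to a homomorphism on this group. Let $e_\sigma$ denote the
characteristic cochain of $\sigma.$ The group is generated by the pairs
$(e_\sigma,e_\sigma)$ together with the following: for $p=0,$ the constant
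pair $(1,0)$; for $p>0,$ the pairs formed from the positive and negative parts
of $\delta e_\nu,$ with $\nu$ a face of dimension $p-1.$

For $(e_\sigma,e_\sigma)$ and $\omega\supset\sigma,$ the holonomy is a
transposition and the second term in \eqref{H.3} is $1,$ so $O=0.$ For $p=0$
and the pair $(1,0),$ the holonomy is a $3$-cycle and
$\sum_{i<j}ij=2,$ so again $O=0.$

In the remaining case $O(\omega)=0$ unless $\omega\supset\nu.$ Suppose that
$\nu$ is obtained from $\omega$ by omitting positions $i<j<k.$ Then $E_\omega$
has three points, one for each $p$-face between $\nu$ and $\omega.$ The
holonomy fixes none of them, so it is a $3$-cycle and is even. The values of
$\delta e_\nu$ on $\sigma_{jk},$ $\sigma_{ik}$ and $\sigma_{ij}$ are
$(-1)^i,$ $(-1)^{j-1}$ and $(-1)^{k-2}.$ Therefore, modulo $2,$
\[
O(\omega)=g(i,j,k)=(ij+ik+jk)+(i+j+k)+1.
\]
If $\nu$ is obtained from $\Delta^{p+3}$ by omitting positions $i<j<k<l,$ then
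\[
\delta O=g(j-1,k-1,l-1)+g(i,k-1,l-1)+g(i,j,l-1)+g(i,j,k).
\]
Modulo $2,$ the first brackets in the four terms add up to $i+j+k+l.$ So do
the second brackets, and the four constants cancel. This proves the claim.

\emph{Step 3.} The difference $O-O'$ is a universal expression of the form
\eqref{H.4}. It defines a homomorphism
$\ell:P_{p+2}\longrightarrow\bbZ/2.$ Using normalized cochains, the groups
$P_n$ form a simplicial Abelian group, free in each degree, and
\[
P_\bullet\cong C^p(\Delta^\bullet;\bbZ)\oplus Z^p(\Delta^\bullet;\bbZ).
\]
The first summand is contractible and the second is the standard model of
$K(\bbZ,p).$ So the chain complex $(P_\bullet,\sum(-1)^s\partial_s)$ has
homology only in degree $p,$ and $\hom(P_\bullet,\bbZ/2)$ has no cohomology in
degree $p+2.$ For the diagram of Step 2 both $O$ and $O'$ are cocycles, which
says that $\ell$ is a cocycle of this dual complex. Hence
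$\ell=\ell'\circ\sum(-1)^s\partial_s$ for some homomorphism
$\ell':P_{p+1}\longrightarrow\bbZ/2.$

Return now to a general diagram. Since $R_\tau$ is free, the classes in
$R_\tau$ of the $V_\sigma^\pm,$ for $\sigma\subset\tau,$ form an element of
$P_{p+1}\otimes R_\tau.$ Applying $\eta\circ(\ell'\otimes1)$ to these elements
gives a $(p+1)$-cochain with values in $A$ whose coboundary is $O-O'.$ So $O$
is a cocycle cohomologous to $O'.$
\end{proof}

Apply this to $\cC=\cD^\disc.$ The class of a bundle automorphism $u$ is
$\ld u.$ The symmetry of $V\oplus V$ is conjugate to $1\oplus(-1),$ so
$\eta[V]=\frac12[V].$ By (i), every cocycle in $C^p(R)$ arises from bundles
$V_\sigma^\pm$ and isomorphisms \eqref{H.1}. Propositions \ref{Bock} and
\ref{Holonomy} therefore combine to give the following.

\begin{theorem}\label{Geometric}
Let $z\in C^p(R)$ be a cocycle, and choose any bundles $V_\sigma^\pm$ with
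$z(\sigma)=[V_\sigma^+]-[V_\sigma^-]$ and any isomorphisms \eqref{H.1}. Then
\begin{equation}
O(\omega)=\ld\Phi_\omega+\frac12\sum_{i<j}
\Bigl([V_{\sigma_{ij}}^-]+ij\,z(\sigma_{ij})\Bigr)
\label{H.5}\end{equation}
is a cocycle in $C^{p+2}(A)$ and $d_3[z]=\epsilon_p\beta[O].$ The sign
$\epsilon_p=\pm1$ depends only on $p$ and on the orientation conventions for
the spectral sequence.
\end{theorem}

\section{Branching}\label{Bra}

It remains to remove the choices in \eqref{H.1}, which depend on $z.$ Let
$\fB^n$ be the disjoint union, over the $n$-simplices of $N,$ of the sets of
irreducible representations of the corresponding isotropy groups. This is a
basis of $C^n(R).$ We use $\lambda,$ $\mu$ and $\kappa$ for elements of
$\fB^p,$ $\fB^{p+1}$ and $\fB^{p+2},$ lying over $\sigma,$ $\tau$ and
$\omega.$

Order $\fB^p$ in any way. Order $\fB^{p+1}$ so that, for each $\omega$ and
each $i<j,$ the elements over $\partial_i\omega$ precede those over
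$\partial_j\omega.$ For example, one may order the simplices by the opposite
of the lexicographic order, and the representations over each simplex
arbitrarily.

If $\sigma$ is a facet of $\tau,$ let $m_{\lambda\mu}\ge0$ be the multiplicity
of $\mu$ in the restriction of $\lambda$ to $R_\tau,$ and otherwise set
$m_{\lambda\mu}=0.$ Define $m_{\mu\kappa}$ in the same way. If
$\sigma=\sigma_{ij}$ is a face of $\omega,$ let $n_{\lambda\kappa}$ be the
multiplicity of $\kappa$ in the restriction of $\lambda$ to $R_\omega.$ It is
the sum of $m_{\lambda\mu}m_{\mu\kappa}$ over the $\mu$ lying over either one
of $\partial_i\omega$ and $\partial_j\omega.$

For each basis element choose a bundle, $M_\lambda,$ $M_\mu$ or $M_\kappa,$
with the given fibre. For each inclusion of a facet choose \emph{branching
isomorphisms}
\begin{equation}
\bigoplus_\mu M_\mu^{\oplus m_{\lambda\mu}}\longrightarrow
M_\lambda\big|_{X_\tau},\qquad
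\bigoplus_\kappa M_\kappa^{\oplus m_{\mu\kappa}}\longrightarrow
M_\mu\big|_{X_\omega}.
\label{B.1}\end{equation}
Composing these along the route through $\partial_i\omega$ decomposes
$M_\lambda$ over $X_\omega.$ The copies of $M_\kappa$ which appear are
labelled by triples $(\mu,b,a),$ with $\mu$ over $\partial_i\omega,$
$1\le b\le m_{\mu\kappa}$ and $1\le a\le m_{\lambda\mu}.$ Listing the triples
lexicographically gives an isomorphism $u_i$ from
$\bigoplus_\kappa M_\kappa^{\oplus n_{\lambda\kappa}}$ to
$M_\lambda|_{X_\omega}.$ The route through $\partial_j\omega$ gives a second
isomorphism $u_j.$ The \emph{recoupling} transformation is
$r_{\lambda,\omega}=u_j^{-1}u_i,$ and for $z=\sum z_\lambda\lambda$ we set
\begin{equation}
(\Lambda z)(\omega)=\sum_\lambda(-1)^{i+j}z_\lambda\ld r_{\lambda,\omega}
\in A_\omega.
\label{B.2}\end{equation}
Here and below, $\lambda$ runs over the basis elements over the $p$-faces of
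$\omega,$ and $i<j$ are the positions omitted from $\omega$ in the face
carrying $\lambda.$

Next define the integers
\begin{equation}
I^\kappa_{\lambda\lambda'}=
\sum_{\mu>\mu'}m_{\lambda\mu}m_{\mu\kappa}m_{\lambda'\mu'}m_{\mu'\kappa}
+\sum_\mu m_{\lambda\mu}m_{\lambda'\mu}\binom{m_{\mu\kappa}}2,
\label{B.3}\end{equation}
and let $Q(z)\in C^{p+2}(R)$ have coefficients
\begin{multline}
Q(z)_\kappa=\sum_{\lambda<\lambda'}I^\kappa_{\lambda\lambda'}z_\lambda
z_{\lambda'}+\sum_\lambda I^\kappa_{\lambda\lambda}\binom{z_\lambda}2\\
+\sum_\lambda\left(\binom{n_{\lambda\kappa}}2+(1+i+ij)n_{\lambda\kappa}\right)
z_\lambda.
\label{B.4}\end{multline}
All the sums are finite, and $\binom t2=t(t-1)/2$ for any integer $t.$

\begin{theorem}\label{Main}
For any proper action with a good cover, any twist and any cocycle
$z\in C^p(R),$ the cochain $\Lambda z+\frac12Q(z)\in C^{p+2}(A)$ is a cocycle
and
\begin{equation}
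d_3[z]=\epsilon_p\,\beta\bigl[\Lambda z+\tfrac12Q(z)\bigr].
\label{B.5}\end{equation}
\end{theorem}

\begin{proof}
We evaluate \eqref{H.5} for a particular choice of data. Write
$z_\lambda=z_\lambda^+-z_\lambda^-$ in positive and negative parts, and take
$V_\sigma^\pm=\bigoplus_\lambda M_\lambda^{\oplus z_\lambda^\pm}.$ Label the
summands by $y=(\lambda,t),$ with $1\le t\le|z_\lambda|,$ ordered
lexicographically. Give $y$ the sign $\varepsilon(y)$ of $z_\lambda.$

By \eqref{B.1}, the copies of $M_\mu$ in $W_\tau^+\oplus W_\tau^-$ are
labelled by the set $J_\mu$ of pairs $(y,a),$ $1\le a\le m_{\lambda\mu},$
which we order lexicographically. Such a pair belongs to $W_\tau^\pm$
according to the sign $[\tau:\sigma]\varepsilon(y).$ Since $\delta z=0,$ the
positive and negative parts $J_\mu^\pm$ have the same size. Choose bijections
$\phi_\mu:J_\mu^+\longrightarrow J_\mu^-$ and let $\phi_\tau$ be the
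isomorphism which they define.

Fix $\kappa$ over $\omega.$ The copies of $M_\kappa$ in the domain and range
of \eqref{H.2} are labelled by the set $J$ of quadruples $(y,\mu,b,a).$ A
quadruple belongs to the domain, $J^+,$ or to the range, $J^-,$ according to
the sign $[\omega:\tau][\tau:\sigma]\varepsilon(y).$ The map \eqref{H.2} acts
on these copies by a bijection $\phi:J^+\longrightarrow J^-.$

For each $y$ there are $n_{\lambda\kappa}$ labels through $\partial_i\omega,$
of sign $-(-1)^{i+j}\varepsilon(y),$ and the same number through
$\partial_j\omega,$ of the opposite sign. Let $\psi:J^+\longrightarrow J^-$
match these two lists in order. The domain and range of \eqref{H.2} are
identified by the identity map of each summand $M_\lambda.$ In terms of the
labels, this identification is $\psi$ composed with $r_{\lambda,\omega}$ if
the first list is positive, and with $r_{\lambda,\omega}^{-1}$ if it is
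negative. The holonomy is \eqref{H.2} followed by the inverse of the
identification. Hence
\begin{equation}
\ld\Phi_\omega=(\Lambda z)(\omega)+\frac12\sum_\kappa\theta_\kappa\,\kappa,
\label{B.6}\end{equation}
where $\theta_\kappa$ is the parity of the permutation $\psi^{-1}\phi$ of
$J^+.$

To compute this parity, consider any finite ordered set $J=J^+\sqcup J^-$ and
bijection $\chi:J^+\longrightarrow J^-.$ Let $\pf\chi\in\bbZ/2$ be the parity
of the rearrangement $(j_1,\chi j_1,j_2,\chi j_2,\dots)$ of $J.$ It does not
depend on the enumeration $j_1,j_2,\dots$ of $J^+,$ and
\[
\pf\chi^{-1}=\pf\chi+|J^+|,\qquad\theta_\kappa=\pf\phi+\pf\psi.
\]
We compute $\pf\phi$ in the lexicographic order of $(\mu,b,y,a),$ and
$\pf\psi$ in the lexicographic order of $(y,\mu,b,a),$ and then add the parity
of the change of order. For the rest of the proof congruences are modulo $2$
and $n=n_{\lambda\kappa}.$

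In the first order $J$ is a succession of blocks of even size, one copy of
$J_\mu$ for each pair $(\mu,b).$ On a block with $\mu$ over
$\partial_s\omega,$ the map $\phi$ is $\phi_\mu^{(-1)^s},$ so the block
contributes $\pf\phi_\mu+s|J_\mu^+|.$ Let $s(\lambda,\mu)$ be the position of
the vertex of $\tau$ which is omitted in $\sigma.$ Since
$z_\lambda^+\equiv z_\lambda+z_\lambda^-,$
\[
|J_\mu^+|\equiv\sum_\lambda m_{\lambda\mu}
\bigl(z_\lambda^-+(1+s(\lambda,\mu))z_\lambda\bigr).
\]
On the route through $\partial_i\omega$ we have $s(\lambda,\mu)=j-1,$ and on
the route through $\partial_j\omega$ we have $s(\lambda,\mu)=i.$ Adding the
two routes,
\begin{equation}
\pf\phi\equiv\sum_\mu m_{\mu\kappa}\pf\phi_\mu
+\sum_\lambda n\bigl(jz_\lambda+(i+j)z_\lambda^-\bigr).
\label{B.7}\end{equation}

In the second order $J$ is a succession of blocks of size $2n,$ one for each
$y.$ The labels through $\partial_i\omega$ come first in each block, and
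$\psi$ matches the two halves in order. The block contributes $\binom n2,$
with an additional $n$ when its first half is negative, that is, when
$(-1)^{i+j}\varepsilon(y)=1.$ So
\begin{equation}
\pf\psi\equiv\sum_\lambda\left(\binom n2z_\lambda
+n(i+j+1)z_\lambda+nz_\lambda^-\right).
\label{B.8}\end{equation}

Two labels are inverted by the change of order precisely when they can be
written so that $y<y'$ and $(\mu,b)>(\mu',b').$ For given $y<y',$ the number
of such pairs is \eqref{B.3}. Since
$\binom{|z_\lambda|}2\equiv\binom{z_\lambda}2+z_\lambda^-,$ the parity of the
change of order is
\begin{equation}
\sum_{\lambda<\lambda'}I^\kappa_{\lambda\lambda'}z_\lambda z_{\lambda'}
+\sum_\lambda I^\kappa_{\lambda\lambda}
\left(\binom{z_\lambda}2+z_\lambda^-\right).
\label{B.9}\end{equation}
Finally, the coefficient of $\kappa$ in the sum in \eqref{H.5} is
$\sum_\lambda n(z_\lambda^-+ijz_\lambda).$ Adding this to \eqref{B.7},
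\eqref{B.8} and \eqref{B.9}, and using \eqref{B.6}, we find
\[
O=\Lambda z+\tfrac12Q(z)+\tfrac12w,\qquad
w_\kappa\equiv\sum_\mu m_{\mu\kappa}\pf\phi_\mu
+\sum_\lambda\bigl(I^\kappa_{\lambda\lambda}+(i+j)n\bigr)z_\lambda^-.
\]

It remains to see that $w$ is a coboundary modulo $2.$ For fixed $y$ there are
$2n$ labels. Counting the pairs among them according to whether $(\mu,b)$
differs or agrees gives
\[
I^\kappa_{\lambda\lambda}+\sum_\mu m_{\mu\kappa}\binom{m_{\lambda\mu}}2
=\binom{2n}2\equiv n.
\]
Also $\sum_\mu s(\lambda,\mu)m_{\lambda\mu}m_{\mu\kappa}=(i+j-1)n.$ It follows
that $w_\kappa\equiv\sum_\mu m_{\mu\kappa}v_\mu,$ where
\[
v_\mu=\pf\phi_\mu+\sum_\lambda z_\lambda^-
\left(\binom{m_{\lambda\mu}}2+s(\lambda,\mu)m_{\lambda\mu}\right).
\]
Thus $w\equiv\delta v.$ So $\Lambda z+\frac12Q(z)$ differs from $O$ by the
coboundary of $\frac12v\in C^{p+1}(A),$ and Theorem~\ref{Geometric} gives
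\eqref{B.5}.
\end{proof}

To use \eqref{B.5}, choose for each $\ld r_{\lambda,\omega}$ a real logarithm
in $L_\omega,$ and form the real cochain $\Lambda z+\frac12Q(z).$ Its
coboundary is integral and represents $\epsilon_pd_3[z].$ The value on each
$(p+3)$-simplex can be read off at a single point.

If $G$ is discrete and the twist is trivial, the $M_\lambda$ may be induced
from product bundles over the $S_\sigma,$ and the maps \eqref{B.1} may be
taken to be constant intertwining operators. Then $r_{\lambda,\omega}$ is a
list of unitary matrices, of sizes $n_{\lambda\kappa},$ and
$\ld r_{\lambda,\omega}$ is the list of the arguments of their determinants,
in $\bbR/\bbZ.$ If in addition $G$ is trivial, we may take all the
$r_{\lambda,\omega}=1,$ and \eqref{B.5} is a cochain formula for
$\Sq^3_\bbZ.$

In contrast to \eqref{I.2}, the two terms of \eqref{B.5} depend separately on
the choices made. Suppose that two adjacent elements $\mu$ and $\mu'$ over one
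simplex are interchanged in the ordering. From the definition of
$r_{\lambda,\omega},$ the coefficient of $\kappa$ in $\Lambda z$ changes by
\[
\frac12\sum_\lambda z_\lambda m_{\lambda\mu}m_{\lambda\mu'}m_{\mu\kappa}
m_{\mu'\kappa}.
\]
By \eqref{B.3} and the cocycle condition, $\frac12Q(z)$ changes by the same
amount modulo $\bbZ,$ and the two changes cancel.

The differentials of even length vanish by parity, and $d_r$ vanishes for
$r>\dim N.$ This gives the following.

\begin{corollary}\label{Four}
If $\dim N\le4$ then $E_\infty$ is the cohomology of $H^*_G(X;R)$ with respect
to \eqref{B.5}. In particular, a compatible family of virtual representations
$z\in H^0_G(X;R)$ comes from a class in twisted equivariant K-theory if and
only if $\beta[\Lambda z+\frac12Q(z)]=0.$
\end{corollary}

\section{Order of the differential}\label{Ord}

In degree zero, for a cocycle of actual representations, we may take
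$V_\sigma^-=0.$ The second term of \eqref{H.5} then vanishes. The holonomy
permutes three isomorphic summands cyclically, and this permutation is even.
So on a triangle with vertices $0,1,2,$
\begin{equation}
O=\ld(\phi_{01}\phi_{12}\phi_{02}^{-1}).
\label{O.1}\end{equation}

As an example, let $G$ be compact, let $Z\longrightarrow Y$ be a principal
$G$-bundle over a finite simplicial complex, and let $X$ be the unreduced
suspension of $Z,$ with no twist. Cover $X$ by cones around the two fixed
points, placed first in the ordering, together with the sets
$Z|_{Y_a}\times[-\frac12,\frac12],$ where the $Y_a$ are the closed dual cells
of $Y.$ The nerve is the suspension of $Y,$ and $R=\bbZ$ except at the two
cone vertices. Hence $H^3_G(X;R)=H^2(Y;\bbZ).$ A pair $E_\pm$ of
representations of $G$ of the same dimension defines a $0$-cocycle.

Take $\phi$ to be the identity on the edges in $Y,$ and a trivialization of
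$Z\times_GE_\pm$ over $Y_a$ on the edge joining a cone vertex to $a.$ Then
\eqref{O.1} vanishes on the triangles in $Y.$ On the other triangles it is the
logarithmic determinant of a transition function. Therefore
\begin{equation}
d_3(E_+,E_-)=\pm\bigl(c_1(Z\times_GE_+)-c_1(Z\times_GE_-)\bigr),
\label{O.2}\end{equation}
as can be confirmed from the Mayer-Vietoris sequence. Here there is no twist
and no Mackey obstruction on either stratum, so the differential comes
entirely from the branching between the strata. For $G=\UU(1)$ and $Z=\bbS^3$
it has infinite order.

For finite groups the example is extremal. The upper bound in the next theorem
is an equivariant form of the usual argument with Adams operations.

\begin{theorem}\label{Order}
Let $G$ be a finite group of exponent $e.$ In the untwisted spectral sequence
of any finite $G$-simplicial complex $\lcm(2,e)\,d_3=0,$ and no smaller
positive integer has this property.
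\end{theorem}

\begin{proof}
Let $X^n$ be the filtration of the glued $G$-space described in \S\ref{Cov}.
Choose $q<0$ with $p-q=2a$ even. The differential is the additive relation
defined by
\[
K_G^q(X^p,X^{p-1})\longleftarrow K_G^q(X^{p+2},X^{p-1})\longrightarrow
K_G^{q+1}(X^{p+3},X^{p+2}).
\]
All three groups are reduced $K_G^0$-groups of suspensions, and both arrows
are induced by maps of $G$-spaces. So they commute with the Adams operations
$\psi^k.$ The left and right groups are sums of groups
$\widetilde K_H(\bbS^{2a})$ and $\widetilde K_H(\bbS^{2a+2})$ respectively,
for subgroups $H\subset G$ acting trivially on the spheres. If
$k\equiv1\bmod e$ then $\psi^k$ is the identity on the representation ring of
each $H.$ It therefore acts on the left group by $k^a$ and on the right group
by $k^{a+1}.$ Hence $k^a(k-1)d_3=0$ for every positive $k\equiv1\bmod e.$

Let $l$ be a prime. If $l$ divides $e,$ take $k=1+e.$ If not, choose
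$k\equiv1\bmod e$ with $k\equiv2\bmod l$ when $l$ is odd, and with
$k\equiv3\bmod4$ when $l=2.$ In each case $k^a(k-1)$ has the same $l$-adic
valuation as $\lcm(2,e).$ So the greatest common divisor of these integers
divides $\lcm(2,e),$ which therefore annihilates $d_3.$

Conversely, for each prime power $l^s>1$ dividing $e$ there is a cyclic
subgroup $C\subset G$ of order $l^s.$ Let it act freely on $Z=\bbS^3$ through
a faithful character $\chi.$ By \eqref{O.2}, $d_3(\chi,1)$ is a generator of
$H^2(\bbS^3/C;\bbZ)=\bbZ/l^s.$ Inducing the suspension from $C$ to $G$ does
not change the spectral sequence, so any integer annihilating $d_3$ is
divisible by $e.$ Finally, for the free action on
$G\times\bbR P^4\times\bbR P^4$ the differential is $\Sq^3_\bbZ.$ If $x$ and
$y$ generate the mod $2$ cohomology in degree one, then $\Sq^3_\bbZ$ maps the
integral Bockstein of $xy$ to a class which reduces to
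$x^4y^2+x^2y^4\ne0.$ So any such integer is also even.
\end{proof}

\end{document}
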